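\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SO}{SO}

\title[A short proof of $L^p$ bounds on graphs and on the sphere]
{A short proof of the $L^p$ bounds for eigenfunctions on regular graphs and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Brooks and Le Masson on the
$L^p$ norms of eigenfunctions of regular graphs, for all $p>2$ and under a
weaker assumption on short cycles. It rests on one Hilbert space inequality,
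and needs neither interpolation nor a decomposition of the spectrum. The same
inequality yields their logarithmic improvement for joint eigenfunctions on
the $2$-sphere, for all $p>6$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold of dimension $n$, the size of a Laplace
eigenfunction $u$ of frequency $\lambda$ is governed by the inequalities of
Sogge \cite{Sog88}. For $p\ge p_c=\frac{2(n+1)}{n-1}$ they read
\begin{equation}\label{e:sogge}
\|u\|_p\lesssim\lambda^{\sigma}\|u\|_2,
\qquad \sigma=n\Big(\frac12-\frac1p\Big)-\frac12,
\end{equation}
and zonal harmonics show that nothing better holds in general. When the
curvature is non-positive one has
\begin{equation}\label{e:log}
\|u\|_p\lesssim_p\frac{\lambda^{\sigma}}{\sqrt{\log\lambda}}\,\|u\|_2
\qquad (p>p_c),
\end{equation}
by work of B\'erard \cite{Ber} for $p=\infty$ and of Hassell and Tacy
\cite{HT} for finite $p$.

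Brooks and Le Masson \cite{BLM} found a counterpart of \eqref{e:log} for
regular graphs with few short cycles, and used their method to obtain
\eqref{e:log} on the sphere for eigenfunctions of an averaging operator.
The purpose of this note is to give short proofs of both theorems. In place of
an operator norm from $L^2$ to $L^p$, we estimate the mass of the eigenfunction
on the set where it takes its largest values.

\subsection{Eigenfunctions on regular graphs}

Fix $q\ge2$ and a finite $(q+1)$-regular graph $\G$. All norms on $\G$ are taken
with respect to counting measure. Write $T_q=q^{-1/2}A$, where $A$ is the
adjacency matrix. Let $S_n$ be the matrix whose $(x,y)$ entry is $q^{-n/2}$
times the number of non-backtracking walks of length $n$ from $x$ to $y$.
Equivalently, $q^{n/2}S_n$ is induced by summation over spheres of radius $n$ in
the universal covering tree. Our hypothesis is that, for some $K\ge1$, some
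$0<\beta\le\frac14$ and some integer $N\ge1$,
\begin{equation}\label{e:cycles}
\|S_n\|_{L^1\to L^\infty}\le Kq^{-\beta n}\qquad(0\le n\le N).
\end{equation}

\begin{remark}
The main theorem of \cite{BLM} assumes
$\|S_n\|_{L^1\to L^\infty}\lesssim_\delta q^{(-1/2+\delta)n}$ for every
$\delta>0$ and $n\le N$. The single case $\delta=\frac14$ gives
\eqref{e:cycles}. A hypothesis of the weaker form \eqref{e:cycles} appears in
\cite{BL}, and is shown in \cite{BLM} to suffice for Ramanujan graphs.
If the girth exceeds $2N$, it holds with $K=1$ and $\beta=\frac14$.
\end{remark}

\begin{thm}\label{t:graph}
Suppose that $\G$ satisfies \eqref{e:cycles}, and let $\psi$ be an eigenfunction
of $T_q$. Then
\begin{equation}\label{e:main}
\|\psi\|_p\lesssim_{p,K,\beta}\frac{\|\psi\|_2}{\sqrt N}
\qquad(2<p\le\infty).
\end{equation}
Moreover, every non-empty set $E$ of vertices satisfies
\begin{equation}\label{e:mass}
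\sum_{x\in E}|\psi(x)|^2\lesssim_{K,\beta}\frac{\log(2|E|)}{N}\,\|\psi\|_2^2 .
\end{equation}
\end{thm}

\begin{remark}
The bound \eqref{e:main} follows at once from \eqref{e:mass}: if $\|\psi\|_2=1$,
the $k$-th largest value of $|\psi|$ is $O\big(\sqrt{\log(2k)/(kN)}\big)$,
and this sequence is $p$-summable for every $p>2$.
\end{remark}

The proof in \cite{BLM} interpolates between $L^1\to L^\infty$ and
$L^2\to L^2$ bounds and then applies a $TT^*$ argument. The $L^2$ bound requires
the removal of the untempered spectrum, that is, the part outside $[-2,2]$, and
much of the work lies in controlling that part and the projection which removes
it. Le Masson and Sabri \cite{LMS} gave another argument, based on Green
functions. It extends to irregular graphs, and gives the rate in
\eqref{e:main} for $p>4$ and eigenvalues in the bulk.

Estimates for the mass on a set go back to Brooks and Lindenstrauss \cite{BL}.
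The closest to \eqref{e:mass} is that of Ganguly and Srivastava \cite{GS}: in a
graph of girth $g$, a set carrying a fraction $\varepsilon$ of the mass has at
least $\varepsilon q^{\varepsilon g/4}/(2q^2)$ elements. As stated, this gives
$\varepsilon\lesssim\log(g|E|)/g$, which leads to \eqref{e:main} with a loss of
$\sqrt{\log g}$. Their argument with Fej\'er kernels, run with different
parameters, would also give \eqref{e:mass} for graphs of large girth. Our
contribution is the observation that the $L^p$ theorems reduce to estimates of
this kind, together with a proof of these estimates that treats all
eigenvalues alike.

The ingredients have known sources. From \cite{BL,GS} we take the test function
$\psi\one_E$ and the use of Chebyshev polynomials whose degrees form an
arithmetic progression. The weighted sum of these polynomials, and its
expansion by the product formula, come from \cite{BLM}. The resulting estimate is
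a form of Bessel's inequality for almost orthogonal vectors. We bound the weights
from below by a doubling identity, as is done with the Hecke relation in the
amplification method \cite{IS}. Level sets have been used for logarithmic
improvements on manifolds by Sogge \cite{Sog17}, following an idea of Bourgain.

\subsection{Eigenfunctions on the sphere}

Although \eqref{e:sogge} is sharp on $\Sh^2$, an additional symmetry can force
better behavior. This was shown for quantum ergodicity by Brooks, Le Masson and
Lindenstrauss \cite{BLML}, and for $L^p$ norms in \cite{BLM}. Let $M\ge2$, and
suppose that $g_1,\dots,g_M\in\SO(3)$ have algebraic entries and freely generate
a group $\Gamma$. Put $q=2M-1$ and
\[
T_qf(x)=q^{-1/2}\sum_{i=1}^M\big(f(g_ix)+f(g_i^{-1}x)\big).
\]

\begin{thm}\label{t:sphere}
Let $\psi$ be a spherical harmonic of degree $s\ge2$ which is an eigenfunction of
$T_q$, with $\|\psi\|_2=1$. Then
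\[
\|\psi\|_p\lesssim\frac{s^{\frac12-\frac2p}}{\sqrt{\log s}}\qquad(6<p\le\infty),
\]
with a constant depending only on $p$ and the generators.
\end{thm}

\begin{remark}
It is also assumed in \cite{BLM} that point stabilizers in $\Gamma$ are cyclic.
This is automatic, since they are both abelian and free. The proof there is
written out for $p>8$, with an indication of how to reach $p>6$. We cover the
whole range at once, using the $L^6$ case of \eqref{e:sogge}.
\end{remark}

Section~\ref{s:vector} contains the Hilbert space inequality, and
Section~\ref{s:graph} deduces Theorem~\ref{t:graph} from it. These two sections
rely on no outside results. Theorem~\ref{t:sphere} is proved in
Section~\ref{s:sphere}.

\section{The case of a single test vector}\label{s:vector}

Let $P_n$ denote the Chebyshev polynomials, $P_n(\cos\theta)=\cos n\theta$.
They satisfy the polynomial identity
\begin{equation}\label{e:product}
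2P_nP_k=P_{n+k}+P_{|n-k|},\qquad\text{and in particular}\qquad P_{2n}=2P_n^2-1.
\end{equation}
The next proposition says that if the correlations of a vector with its images
under these polynomials decay, then the vector has little overlap with any
eigenvector. In it, $q\ge2$ and $\beta>0$ are arbitrary.

\begin{prop}\label{p:vector}
Let $T$ be a bounded self-adjoint operator on a Hilbert space, and $\psi$ a unit
eigenvector of $T$. Suppose that a vector $h$ satisfies
\[
\|h\|^2\le a,\qquad
|\langle P_n(T/2)h,h\rangle|\le a\Lambda q^{-\beta n}\quad(1\le n\le N),
\]
where $a\ge0$ and $\Lambda\ge1$. Then
\[
|\langle h,\psi\rangle|^2\le\frac{192\,am}{N},
\qquad\text{where } m=\big\lceil\beta^{-1}\log_q(2\Lambda)\big\rceil .
\]
\end{prop}

\begin{proof}
If $N<4m$, the Cauchy--Schwarz inequality suffices. Otherwise set
$J=\lfloor N/(4m)\rfloor$, so that $J\ge N/(8m)$. Since
$q^{-\beta m}\le1/(2\Lambda)$, the hypotheses give
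\begin{equation}\label{e:decay}
|\langle P_{jm}(T/2)h,h\rangle|\le2^{-j}a\qquad(0\le j\le4J).
\end{equation}
Let $\lambda\in\mathbb R$ be the eigenvalue of $\psi$, and define
\[
v_j=P_{jm}(T/2)h,\qquad b_j=P_{jm}(\lambda/2),\qquad
w=\sum_{j=1}^{2J}b_jv_j,\qquad B=\sum_{j=1}^{2J}b_j^2 .
\]
By \eqref{e:product} and \eqref{e:decay} we have
$|\langle v_j,v_k\rangle|\le2^{-|j-k|}a$ for $1\le j,k\le2J$. Hence
\[
\|w\|^2\le a\sum_{j,k=1}^{2J}2^{-|j-k|}\,\frac{b_j^2+b_k^2}{2}\le3aB .
\]
Self-adjointness gives $\langle w,\psi\rangle=B\langle h,\psi\rangle$, and so
\begin{equation}\label{e:bessel}
B^2|\langle h,\psi\rangle|^2\le\|w\|^2\le3aB .
\end{equation}
Finally $b_{2j}=2b_j^2-1$, so at least one of $|b_j|$ and $|b_{2j}|$ is
$\ge\frac12$. Therefore
\[
2B\ge\sum_{j=1}^{J}\big(b_j^2+b_{2j}^2\big)\ge\frac J4 ,
\]
and $B\ge N/(64m)$. Inserting this in \eqref{e:bessel} completes the proof.
\end{proof}

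Nothing in this argument requires $\lambda$, or the spectrum of $T$, to lie in
$[-2,2]$. This is why untempered eigenvalues will need no attention.

\section{Proof of Theorem \ref{t:graph}}\label{s:graph}

We first pass from $S_n$ to the Chebyshev polynomials. The lemma is known
\cite{BL,GS}, and has the following short proof.

\begin{lemma}\label{l:cheb}
Condition \eqref{e:cycles} implies that
$\|P_n(T_q/2)\|_{L^1\to L^\infty}\le qKq^{-\beta n}$ for $1\le n\le N$.
\end{lemma}

\begin{proof}
We have $S_0=I$ and $S_1=T_q$. Extending a non-backtracking walk by one step
gives
\begin{equation}\label{e:rec}
T_qS_1=S_2+(1+q^{-1})I,\qquad T_qS_n=S_{n+1}+S_{n-1}\quad(n\ge2).
\end{equation}
Together with the recurrence $2xP_n(x)=P_{n+1}(x)+P_{n-1}(x)$, this yields the
identities of formal power series
\[
\sum_{n\ge0}S_nz^n=\frac{1-z^2/q}{1-zT_q+z^2},\qquad
I+2\sum_{n\ge1}P_n(T_q/2)z^n=\frac{1-z^2}{1-zT_q+z^2}.
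\]
The second series is the first multiplied by
$\frac{1-z^2}{1-z^2/q}=1-(q-1)\sum_{k\ge1}q^{-k}z^{2k}$. Thus
\begin{equation}\label{e:cheb}
2P_n(T_q/2)=S_n-(q-1)\sum_{1\le k\le n/2}q^{-k}S_{n-2k}\qquad(n\ge1).
\end{equation}
Since $\beta\le\frac14$, the $L^1\to L^\infty$ norm of the right side is at most
\[
Kq^{-\beta n}\Big(1+(q-1)\sum_{k\ge1}q^{-k/2}\Big)
=(2+\sqrt q)Kq^{-\beta n}\le2qKq^{-\beta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Normalize $\|\psi\|_2=1$. Put $h=\psi\one_E$ and
$a=\|h\|_2^2=\langle h,\psi\rangle$. Then $\|h\|_1^2\le a|E|$, so
Lemma~\ref{l:cheb} gives
\[
|\langle P_n(T_q/2)h,h\rangle|\le a\cdot qK|E|\cdot q^{-\beta n}
\qquad(1\le n\le N).
\]
Proposition~\ref{p:vector}, with $\Lambda=qK|E|$, shows that $a^2\le192\,am/N$.
Hence
\[
a\le\frac{192}{N}\big\lceil\beta^{-1}\log_q(2qK|E|)\big\rceil
\lesssim_{K,\beta}\frac{\log(2|E|)}{N},
\]
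which is \eqref{e:mass}.

Now list the vertices so that $|\psi(x_1)|\ge|\psi(x_2)|\ge\cdots$. Taking
$E=\{x_1,\dots,x_k\}$ in \eqref{e:mass}, we find
$k|\psi(x_k)|^2\lesssim_{K,\beta}\log(2k)/N$. The case $k=1$ is \eqref{e:main}
for $p=\infty$. For $2<p<\infty$,
\[
\|\psi\|_p\lesssim_{K,\beta}\frac1{\sqrt N}
\bigg(\sum_{k\ge1}\Big(\frac{\log(2k)}{k}\Big)^{p/2}\bigg)^{1/p},
\]
and the series converges.
\end{proof}

\section{Joint eigenfunctions on the sphere}\label{s:sphere}

Throughout this section, constants may depend on $g_1,\dots,g_M$. We write $d$
for the spherical distance and $|g|$ for the word length in $\Gamma$, and set
\[
S_nf(x)=q^{-n/2}\sum_{|g|=n}f(gx).
\]
The Cayley graph of $\Gamma$ is the $(q+1)$-regular tree, so \eqref{e:rec}, and
with it \eqref{e:cheb}, holds for these operators.

\subsection{Bounds for spherical harmonics}

Let $\chi_s$ be the orthogonal projection onto the spherical harmonics of degree
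$s$. It commutes with the self-adjoint operator $T_q$. Its kernel is
$Z_s(d(x,y))$, where $Z_s(\theta)=\frac{2s+1}{4\pi}Q_s(\cos\theta)$ and $Q_s$ is
the Legendre polynomial.

We quote two classical facts. First, $|Q_s(\cos\theta)|\le1$, and
$|Q_s(\cos\theta)|\le\sqrt{2/(\pi s\sin\theta)}$ for $0<\theta<\pi$
\cite[Theorem 7.3.3]{Sze}. Thus
\begin{equation}\label{e:zonal}
|Z_s(\theta)|\lesssim\min\big\{s,\sqrt{s/\sin\theta}\big\}.
\end{equation}
Second, Sogge's estimate \cite{Sog86,Sog88} states that
$\|\chi_s\|_{L^2\to L^6}\lesssim s^{1/6}$. By duality,
\begin{equation}\label{e:L6}
\|\chi_sf\|_2\lesssim s^{1/6}\|f\|_{6/5}.
\end{equation}
Neither fact involves $\Gamma$ or any logarithmic gain.

\subsection{The gain for joint eigenfunctions}

The role of \eqref{e:cycles} is played by a count of words that send one point
close to another. The use of algebraicity and commutators for this purpose is
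taken from \cite[Lemma 4.2]{BLML} and \cite[Section 4]{BLM}.

\begin{lemma}\label{l:count}
There is a constant $D\ge2$ such that, for all $n\ge1$ and $x,y\in\Sh^2$, at most
$4n+1$ elements $g\in\Gamma$ of length $n$ satisfy $d(gx,y)\le D^{-n}$.
\end{lemma}

\begin{proof}
We first find $R\ge2$ such that, in operator norm,
\begin{equation}\label{e:sep}
\|g-g'\|\ge R^{-\ell}\qquad\text{whenever } g\ne g' \text{ and } |g|,|g'|\le\ell .
\end{equation}
The entries of the generators lie in a number field $F$, of degree $\nu$ say.
Choose an integer $b\ge1$ such that the matrices $bg_i^{\pm1}$ have algebraic
integer entries. Let $H\ge b$ bound the norms of their images under all
embeddings $F\to\mathbb C$. A non-zero entry $\alpha$ of $b^\ell(g-g')$ is an
algebraic integer whose conjugates have modulus at most $2H^\ell$. Their product
is a non-zero integer, so $|\alpha|\ge(2H^\ell)^{1-\nu}$. This gives
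\eqref{e:sep} with $R=(2H)^\nu$.

Set $D=9R^4$ and $r=D^{-n}$. Suppose that some $g_0$ is counted in the lemma, and
let $U$ consist of the elements $g_0^{-1}g$ as $g$ runs over all those counted.
Each $u\in U$ has $|u|\le2n$ and $d(ux,x)\le2r$. Composing $u$ with a rotation
of angle at most $2r$ that takes $ux$ to $x$, we obtain a rotation $\tilde u$
fixing $x$, with $\|u-\tilde u\|\le2r$. Rotations fixing $x$ commute, so
\[
\|uv-vu\|\le8r<R^{-4n}\qquad(u,v\in U).
\]
By \eqref{e:sep}, $uv=vu$. Thus $U$ generates an abelian subgroup of a free
group, and so lies in a cyclic group $\langle\gamma\rangle$ with $\gamma\ne1$.
Since $|\gamma^k|\ge|k|$, this group has at most $4n+1$ elements of length
$\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Let $N=\lceil\log s/\log(q^2D)\rceil$. Then $N\gtrsim\log s$, and
$q^{2n}D^n\lesssim s$ for $n\le N$. The kernel of $S_n\chi_s$ is
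\[
q^{-n/2}\sum_{|g|=n}Z_s(d(gx,y)).
\]
Let $1\le n\le N$. By Lemma~\ref{l:count}, there are $O(n)$ terms for which $gx$
is within $D^{-n}$ of $y$ or of $-y$. By \eqref{e:zonal} each of these is $O(s)$,
and each of the other $O(q^n)$ terms is $O(\sqrt{sD^n})$. Therefore
\[
\|S_n\chi_s\|_{L^1\to L^\infty}
\lesssim q^{-n/2}\big(ns+q^n\sqrt{sD^n}\big)\lesssim sq^{-n/4}.
\]
The final bound also holds for $n=0$, by \eqref{e:zonal}. Multiplying
\eqref{e:cheb} by $\chi_s$ and summing as in Lemma~\ref{l:cheb}, we get
\begin{equation}\label{e:kernel}
\|P_n(T_q/2)\chi_s\|_{L^1\to L^\infty}\lesssim sq^{-n/4}\qquad(0\le n\le N).
\end{equation}

Let $\psi^*$ be the decreasing rearrangement of $|\psi|$ on $(0,4\pi)$. Given
$t$ in this interval, choose a set $E$ of area $t$ on which
$|\psi|\ge\psi^*(t)$. Put $f=\one_E\,\psi/|\psi|$, with $f=0$ where $\psi=0$,
and $h=\chi_sf$. Then
\[
\langle h,\psi\rangle=\int_E|\psi|\ge t\,\psi^*(t).
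\]
As $\|f\|_1\le t$, the estimate \eqref{e:kernel} gives
\[
|\langle P_n(T_q/2)h,h\rangle|=|\langle P_n(T_q/2)\chi_sf,f\rangle|
\lesssim st^2q^{-n/4}\qquad(0\le n\le N).
\]
In particular $\|h\|_2^2\lesssim st^2$, while \eqref{e:L6} gives
$\|h\|_2^2\lesssim s^{1/3}t^{5/3}=st^2(s^2t)^{-1/3}$.
So Proposition~\ref{p:vector} applies with
\[
\beta=\tfrac14,\qquad \Lambda=\max\{1,(s^2t)^{1/3}\},\qquad a=Cst^2/\Lambda,
\]
for a suitable constant $C$. Dividing its conclusion by $t^2$, we obtain
\[
\psi^*(t)^2\lesssim\frac sN\cdot\frac{\log(2\Lambda)}{\Lambda}.
\]
Since $\log(2\Lambda)\le\Lambda$, this proves the theorem for $p=\infty$. For
finite $p$, the substitution $\tau=s^2t$ gives
\[
\|\psi\|_p^p=\int_0^{4\pi}\psi^*(t)^p\,dt
\lesssim_p\Big(\frac sN\Big)^{p/2}s^{-2}
\bigg(1+\int_1^\infty\Big(\frac{\log(2\tau)}{\tau^{1/3}}\Big)^{p/2}d\tau\bigg).
\]
The integral is finite for $p>6$. As $N\gtrsim\log s$, the theorem follows.
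\end{proof}

\end{document}
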